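\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\numberwithin{equation}{section}

\title{A Short Proof of Unimodality of Independence Polynomials\\ for Sufficiently Large Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Fang, Lu, Nevo, Yao, and Zheng that all large forests have unimodal independence sequences, together with their central log-concavity theorem. The proof draws two independent sets at random and exchanges them on the components of their symmetric difference. Log-concavity then follows from the sign of a product of cosines. No limit theorem or computer verification is needed.
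\end{abstract}

\section{Introduction}

Let $F$ be a forest on $n$ vertices. A set of vertices is \emph{independent} if it spans no edge. Write $i_k$ for the number of independent $k$-sets of $F$, write $\alpha$ for the largest $k$ with $i_k>0$, and let
\[
 Z_F(x)=\sum_{k=0}^{\alpha}i_kx^k
\]
be the \emph{independence polynomial}. The \emph{independence sequence} $(i_0,\dots,i_\alpha)$ is \emph{unimodal} if no strict decrease in it is followed later by a strict increase. It is \emph{log-concave at $k$} if $i_k^2\ge i_{k-1}i_{k+1}$.

In 1987, Alavi, Malde, Schwenk, and Erd\H{o}s~\cite{AMSE} asked whether this sequence is unimodal for all trees and forests. Fang, Lu, Nevo, Yao, and Zheng~\cite{FLNYZ} recently answered the question for large forests. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $N_0$ such that every forest on $n\ge N_0$ vertices has a unimodal independence sequence.
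\end{theorem}

Earlier, Levit and Mandrescu~\cite{LM} had shown that the last third of the sequence is nonincreasing, and Basit and Galvin~\cite{BG} had found further monotone ranges. Log-concavity at every index holds for claw-free graphs~\cite{Hamidoune} and for spiders~\cite{LLYZ}, but fails for some trees on $26$ vertices~\cite{KL}.

Since~\cite{FLNYZ} appeared, Zhang and Li~\cite{ZL} and Li, Vallier, and Zhang~\cite{LVZ} have given proofs of unimodality for forests of every order. Both are computer-assisted, and the second relies on interval arithmetic and rational certificates for large forests as well as on exact evaluations for small ones. Levit~\cite{Levit} extended the log-concave range of~\cite{FLNYZ} down to $k=1$, using that range as an input.

We also recover the second theorem of~\cite{FLNYZ}, with the same constants.

\begin{theorem}\label{thm:central}
If $n$ is sufficiently large, then in every forest on $n$ vertices
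\[
 i_k^2>i_{k-1}i_{k+1}\qquad\text{for all integers $k$ with}\qquad \frac n5\le k\le\frac{17\alpha}{25}.
\]
\end{theorem}

The original proof finds the asymptotic value of a second difference of the size distribution of a random independent set. This takes recursive estimates for two moments, a centroid decomposition, two martingales, the Berry--Esseen inequality, and a passage from a central to a local limit theorem. We determine only the sign of $i_k^2-i_{k-1}i_{k+1}$. With two samples in place of one, the relevant Fourier transform is an average of products of cosines, and a single induction on the tree shows that these products are almost always nonnegative at low frequencies.

Several ingredients come from earlier work. Exchanging two configurations on components of their symmetric difference is classical; see Krattenthaler~\cite{Krattenthaler} for matchings, and van den Berg and Steif~\cite{BS} for disagreement percolation in the hard-core model. The same decomposition is the two-variable case of an identity of Stanley~\cite{Stanley}, which Li, Li, Yang, and Zhang~\cite{LLYZ} applied to spiders by cancelling negative terms with an injection. From~\cite{FLNYZ} we keep the division into three ranges, the use of Fourier inversion with damping at high frequencies, and the fugacity bound $12$. Our induction adapts their H\"older estimate for a conditional mean, and Lemma~\ref{lem:scalar} is a variant of their Lemma~4.2. A related estimate for fugacities below $e^2$ is due to Chen, Yang, Yin, and Zhang~\cite{CYYZ}. The inequality $f_{k+1}\ge f_k-3$ in Lemma~\ref{lem:extension} appears in~\cite[Lemma~2.1]{Levit}. Everything that we use is proved below.

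Section~\ref{sec:sketch} outlines the argument, and Section~\ref{sec:setup} introduces the two samples and their clusters. Sections~\ref{sec:size} and~\ref{sec:single} show that the clusters are small and that many are single vertices. Section~\ref{sec:fourier} turns these facts into a log-concavity inequality. Theorem~\ref{thm:central} is proved in Section~\ref{sec:mode} and Theorem~\ref{thm:main} in Section~\ref{sec:ends}. Section~\ref{sec:remarks} contains some remarks.

\paragraph{The role of AI.} This paper was written by an AI system. Its proofs have not been formalized.

\section{Proof sketch}\label{sec:sketch}

Choose independent sets $I$ and $J$ independently, each with probability proportional to $\lambda^{\text{size}}$, where $1/5\le\lambda\le12$. Put $p_k=\Prob(|I|=k)$, and call the components of $F[I\triangle J]$ \emph{clusters}.

\paragraph{Exchanging clusters.}
Exchanging $I$ and $J$ on a cluster $C$ preserves the probability of the pair and the sum $|I|+|J|$. It reverses the sign of the contribution $\pm d_C$ of $C$ to $|I|-|J|$. This gives the identity
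\[
 p_k^2-p_{k-m}p_{k+m}
 =\frac4\pi\int_0^{\pi/2}\sin^2(mt)\,
 \E\Big[\ind_{\{|I|+|J|=2k\}}\prod_C\cos(d_Ct)\Big]\,dt .
\]

\paragraph{The sign of the integral.}
With very high probability every cluster has at most $L=n^{1/2-\varepsilon}$ vertices, for some fixed $\varepsilon>0$. All the cosines are then positive for $t\le1/L$. For $t\ge1/L$, the linearly many one-vertex clusters make the product negligible. So the integral is positive whenever $p_{k-m}p_{k+m}$ is at least a fixed power of $1/n$.

\paragraph{Modes and the two ends.}
If strict log-concavity fails at $k$, then for a suitable $\lambda$ the distribution $(p_j)$ has a mode on each side of $k$. The positivity above rules this out. One counting lemma shows that this $\lambda$ lies in $[1/5,12]$, and also that both ends of the sequence are monotone.

\section{Two samples from the hard-core model}\label{sec:setup}

The \emph{hard-core model} on $F$ at \emph{fugacity} $\lambda>0$ gives each independent set $I$ the probability $\lambda^{|I|}/Z_F(\lambda)$. Its size has distribution
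\[
 p_k=\frac{i_k\lambda^k}{Z_F(\lambda)},
\]
where $i_k=0$ for $k\notin[0,\alpha]$. A \emph{mode at $\lambda$} is an index maximizing $p_k$. We write $N(\cdot)$ and $N[\cdot]$ for open and closed neighborhoods, and we put
\[
 K=[1/5,12].
\]
All constants, and all thresholds implicit in ``large $n$'', are independent of $F$ and of $\lambda\in K$. Since $F$ is bipartite, $\alpha\ge n/2$.

Let $I$ and $J$ be independent samples from the model, and let $H=I\cup J$. A vertex of $I\cap J$ has no neighbor in $H$. Hence the clusters, that is, the components of $F[I\triangle J]$, are the components of $F[H]$ other than the vertices of $I\cap J$.

The weight $\lambda^{|I|+|J|}$ factors over the components of $F[H]$. Given $H$, these components are therefore divided between $I$ and $J$ independently, as follows.
\begin{itemize}
\item An isolated vertex lies in $I$ only, in $J$ only, or in both, with probabilities $\frac1{2+\lambda}$, $\frac1{2+\lambda}$, and $\frac\lambda{2+\lambda}$.
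\item A larger component has one class of its bipartition in $I\setminus J$ and the other in $J\setminus I$. The two possibilities are equally likely.
\end{itemize}
For a cluster $C$, let $d_C$ be the absolute difference of the sizes of its two classes. Thus $0\le d_C\le|C|$, and $d_C=1$ when $|C|=1$. Given both $H$ and $I\cap J$, the clusters and the sum $|I|+|J|$ are fixed, while $|I|-|J|=\sum_C\pm d_C$ with independent uniform signs. Consequently, for real $t$,
\begin{equation}\label{eq:swap}
 \E\big[\cos\big(t(|I|-|J|)\big)\,\big|\,H,\ I\cap J\big]=\prod_C\cos(d_Ct).
\end{equation}

\section{Root conditioning and the size of clusters}\label{sec:size}

Root each component of $F$. Let $T_v$ be the subtree formed by $v$ and its descendants, and let $n_v$ be its order. Let $q_v$ be the probability that $v$ is chosen in the hard-core model on $T_v$ alone, and put $r_v=q_v/(1-q_v)$. In this section, $u$ ranges over the children of $v$. Separating the independent sets of $T_v$ according to whether they contain $v$ gives $r_v=\lambda\prod_u(1+r_u)^{-1}$. Therefore
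\begin{equation}\label{eq:odds}
 y_v:=\sum_u\log(1+r_u)=\log(\lambda/r_v),\qquad 0<r_v\le\lambda .
\end{equation}

\begin{proposition}\label{prop:size}
There is a constant $\eta>0$ such that, for every forest on $n\ge1$ vertices and every $\lambda\in K$,
\[
 \Prob\big(\text{some cluster has more than $n^{(1-\eta)/2}$ vertices}\big)\le4n\exp(-\eta^2n^{\eta/2}).
\]
\end{proposition}

The constant $\eta$ is supplied by the following inequality.

\begin{lemma}\label{lem:scalar}
There is $\eta\in(0,1/8]$ such that, whenever $0<r\le12$ and $0\le y\le\log(12/r)$,
\[
 \frac r{1+r}\,(y+\eta)^{1/2+\eta}\,e^{\eta(y+1)}\le\big(\log(1+r)\big)^{1/2+\eta}.
\]
\end{lemma}

\begin{proof}
The left side increases with $y$, so take $y=\log(12/r)$. Let $R(r,\eta)$ be the left side divided by the right side. As $r\to0$ we have $R=O(r^{1/4}\log(1/r))$, uniformly for $0\le\eta\le1/8$. Setting $R(0,\eta)=0$ thus makes $R$ continuous on $[0,12]\times[0,1/8]$. By compactness, it suffices to show that $R(r,0)<1$ for $0<r\le12$.

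With $q=r/(1+r)$ we have $\log(1+r)=-\log(1-q)\ge q+q^2/2$. Since $\log12<5/2$,
\[
 \frac{\log(1+r)}{q^2}\ge\frac1r+\frac32\ge\log\frac1r+\frac52>y .
\]
This says that $R(r,0)^2<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
Take $\eta$ from Lemma~\ref{lem:scalar}, and set $\theta=1/2-\eta$ and $\tau=\eta^{2-\theta}n^{-\theta}$. When $v\in I\triangle J$, let $Y_v$ be the number of vertices of $T_v$ in the cluster of $v$. Define
\[
 M_v=\E\big[e^{\tau Y_v}\,\big|\,v\in I\triangle J\big].
\]
Given the state of $v$ in both samples, the subtrees $T_u$ are independent of one another and of the rest of the forest. Suppose, by symmetry, that $v\in I\setminus J$. Then no child $u$ lies in $I$, and $u$ lies in $J$ with probability $q_u$. If it does, then $u\in J\setminus I$, and $T_u$ contributes $Y_u$ vertices to the cluster of $v$. If it does not, $T_u$ contributes none. Hence
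\begin{equation}\label{eq:mgf}
 M_v=e^\tau\prod_u\big(1+q_u(M_u-1)\big).
\end{equation}

We show by induction on $n_v$ that
\begin{equation}\label{eq:induction}
 q_v(M_v-1)\le\eta\,(n_v/n)^\theta\big(\log(1+r_v)\big)^{1-\theta}.
\end{equation}
Assume this for the children of $v$, if there are any. By \eqref{eq:mgf}, H\"older's inequality, and $n_v=1+\sum_un_u$,
\[
 \log M_v\le\eta n^{-\theta}\Big(1^\theta\eta^{1-\theta}+\sum_un_u^\theta\big(\log(1+r_u)\big)^{1-\theta}\Big)
 \le\eta\,(n_v/n)^\theta(y_v+\eta)^{1-\theta}.
\]
Call the last expression $x$, and note that $x\le\eta(y_v+1)$. Using $e^x-1\le xe^x$, we obtain
\[
 q_v(M_v-1)\le\eta\,(n_v/n)^\theta\,q_v(y_v+\eta)^{1-\theta}e^{\eta(y_v+1)}.
\]
By \eqref{eq:odds}, Lemma~\ref{lem:scalar} applies to $(r_v,y_v)$, and \eqref{eq:induction} follows.

The right side of \eqref{eq:induction} is at most $\frac18\log13<1$, so $q_vM_v\le2$. Also $\Prob(v\in I)\le q_v$, because $v$ is chosen with probability $q_v$ when it has no parent in $I$, and is not chosen otherwise. With $L=n^{(1-\eta)/2}$, Markov's inequality gives
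\[
 \Prob(v\in I\triangle J,\ Y_v>L)\le2q_vM_ve^{-\tau L}\le4\exp(-\eta^2n^{\eta/2}).
\]
Every cluster has size $Y_v$ for its vertex $v$ nearest the root. Summing over $v$ finishes the proof.
\end{proof}

\section{The number of one-vertex clusters}\label{sec:single}

Let $S$ be the number of clusters consisting of a single vertex. We use the convention $0^0=1$.

\begin{proposition}\label{prop:single}
There is a constant $c>0$ such that, for every forest on $n$ vertices, every $\lambda\in K$, and every $z\in[0,1]$,
\[
 \E z^S\le e^{-c(1-z)n}.
\]
\end{proposition}

\begin{proof}
Let $W$ be the number of isolated vertices of $F[H]$. Since $2/(2+\lambda)\ge1/7>e^{-2}$, the description in Section~\ref{sec:setup} gives
\[
 \E[z^S\mid H]=\Big(1-\frac{2(1-z)}{2+\lambda}\Big)^W\le e^{-(1-z)W/7},
 \qquad
 \Prob(I\cap J=\varnothing\mid H)=\Big(\frac2{2+\lambda}\Big)^W\ge e^{-2W}.
\]
By Jensen's inequality, $\E z^S\le\Prob(I\cap J=\varnothing)^{(1-z)/14}$. It remains to show that $\Prob(I\cap J=\varnothing)$ is exponentially small.

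The degrees in $F$ sum to at most $2n$, so the vertices $v_1,\dots,v_\ell$ of degree at most $2$ number $\ell\ge n/3$. Let $A_j$ be the event that none of $v_1,\dots,v_j$ lies in $I\cap J$. Given a pair in $A_{j-1}$, delete $N(v_j)$ from both sets and insert $v_j$ into both. The new pair lies in $A_{j-1}\setminus A_j$. The change is confined to $N[v_j]$, which has at most three vertices. So the map is at most $2^6$-to-one, and it multiplies probabilities by at least $12^{-6}$. Thus $\Prob(A_{j-1}\setminus A_j)\ge24^{-6}\,\Prob(A_{j-1})$, and
\[
 \Prob(I\cap J=\varnothing)\le\Prob(A_\ell)\le(1-24^{-6})^{n/3}.\qedhere
\]
\end{proof}

\section{Log-concavity around a mode}\label{sec:fourier}

We now combine the two cluster estimates with \eqref{eq:swap}.

\begin{proposition}\label{prop:midpoint}
Let $n$ be large and $\lambda\in K$. If integers $k$ and $m\ge1$ satisfy $p_{k-m}p_{k+m}\ge n^{-6}$, then
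\[
 p_k^2>p_{k-m}p_{k+m}.
\]
\end{proposition}

\begin{proof}
Let $A$ be the event $|I|+|J|=2k$. The hypothesis implies $\Prob(A)\ge n^{-6}$ and $m\le n$. Define
\[
 \Psi(t)=\sum_{j\in\mathbb Z}p_{k+j}p_{k-j}\cos(2jt)
 =\E\big[\ind_A\cos\big(t(|I|-|J|)\big)\big]
 =\E\Big[\ind_A\prod_C\cos(d_Ct)\Big],
\]
where the last equality is \eqref{eq:swap}. Since $2\sin^2(mt)=1-\cos(2mt)$, orthogonality of the functions $\cos(2jt)$, $j\ge0$, on $[0,\pi/2]$ gives
\begin{equation}\label{eq:inversion}
 p_k^2-p_{k-m}p_{k+m}=\frac4\pi\int_0^{\pi/2}\sin^2(mt)\,\Psi(t)\,dt .
\end{equation}
Put $L=n^{(1-\eta)/2}$, with $\eta$ as in Proposition~\ref{prop:size}. We split the integral into three ranges.

For $0\le t\le1/n$, we have $\cos(t(|I|-|J|))\ge\cos1>1/2$, so $\Psi(t)\ge n^{-6}/2$. Also $\sin(mt)\ge t/2$. This range contributes at least $n^{-9}/24$ to the integral.

For $1/n\le t\le1/L$, every factor $\cos(d_Ct)$ is positive unless some cluster has more than $L$ vertices. Proposition~\ref{prop:size} gives
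\[
 \Psi(t)\ge-4n\exp(-\eta^2n^{\eta/2}).
\]

For $1/L\le t\le\pi/2$, we have $1-\cos t\ge1/(3L^2)$. Keeping only the factors that come from one-vertex clusters and applying Proposition~\ref{prop:single}, we get
\[
 |\Psi(t)|\le\E(\cos t)^S\le\exp(-cn^\eta/3).
\]

Both error terms decay faster than every power of $n$. Hence \eqref{eq:inversion} is positive for large $n$.
\end{proof}

\begin{proposition}\label{prop:modes}
If $n$ is large and $\lambda\in K$, then any two modes at $\lambda$ differ by at most $1$.
\end{proposition}

\begin{proof}
Suppose that $a$ and $b\ge a+2$ are modes, so that $p_a=p_b\ge1/(n+1)$. Choose $j$ with $a<j<b$ and $p_j$ as large as possible. Since $i_b\le n\,i_{b-1}$,
\[
 p_j\ge p_{b-1}\ge\frac{p_b}{12n}\ge n^{-3}.
\]
Two of the integers $a,j,b$ have the same parity. Write them as $k-m$ and $k+m$ with $m\ge1$. Then $a<k<b$ and $p_{k-m}p_{k+m}\ge p_j^2\ge n^{-6}$. Proposition~\ref{prop:midpoint} gives $p_k>p_j$, contrary to the choice of $j$.
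\end{proof}

\section{The range of the mode}\label{sec:mode}

To apply Proposition~\ref{prop:modes}, we need to know which indices can be modes at fugacities outside $K$. For $0\le k\le\alpha$, put
\[
 f_k=\frac{(k+1)\,i_{k+1}}{i_k}.
\]
The upper bound $2(\alpha-k)$ below goes back to~\cite{LM}, and the last inequality is in~\cite{Levit}.

\begin{lemma}\label{lem:extension}
For every forest, $f_0=n$ and $f_k\le\min\{n,\,2(\alpha-k)\}$. Moreover, $f_{k+1}\ge f_k-3$ for $0\le k<\alpha$.
\end{lemma}

\begin{proof}
Let $U$ be a uniformly random independent $k$-set, and let $X$ be the order of the forest $F'=F-N[U]$. Counting the ways to add one vertex to $U$ shows that $f_k=\E X\le n$, with equality at $k=0$. The forest $F'$ has an independent set of size at least $X/2$, and this set can be added to $U$. So $X\le2(\alpha-k)$.

As $F'$ has at most $X$ edges, it has at least $X(X-1)-2X$ ordered pairs of distinct nonadjacent vertices. Counting the ways to add such a pair to $U$ gives, for $k<\alpha$,
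\[
 f_kf_{k+1}=\frac{(k+1)(k+2)\,i_{k+2}}{i_k}\ge\E[X^2-3X]\ge f_k^2-3f_k .
\]
Now divide by $f_k>0$.
\end{proof}

\begin{proposition}\label{prop:range}
Let $k$ be a mode at a fugacity $\lambda>0$. Then $k\le\lambda n$. If $n$ is large and $\lambda\ge12$, then $k>17\alpha/25$.
\end{proposition}

\begin{proof}
If $k\ge1$, then $p_{k-1}\le p_k$ gives $k\le\lambda f_{k-1}\le\lambda n$.

If $\lambda\ge12$, then $12^ji_j\le12^ki_k$ for all $j>k$, so some mode at $12$ is at most $k$. For the second claim we may therefore assume that $\lambda=12$. Then $p_{k+1}\le p_k$ gives $f_k\le(k+1)/12=3s$, where $s=(k+1)/36$. By Lemma~\ref{lem:extension}, $f_{k-j}\le3(s+j)$ for $1\le j\le k$. Hence
\[
 12^ki_k=\prod_{j=1}^k\frac{12f_{k-j}}{j}\le36^k\binom{k+s}{k}\le37^{k+s+1}=37^{37(k+1)/36}.
\]
The second inequality holds because $\binom{k+s}kx^k$ is one term of the series for $(1-x)^{-s-1}$, taken at $x=36/37$.

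On the other hand, the subsets of one independent $\alpha$-set show that
\[
 13^\alpha\le Z_F(12)\le(n+1)\,12^ki_k .
\]
Since $\log13>2.56$ and $\frac{37}{36}\log37<3.72$, we conclude that
\[
 3.72\,(k+1)\ge2.56\,\alpha-\log(n+1).
\]
The claim follows for large $n$, as $2.56/3.72>17/25$ and $\alpha\ge n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Suppose that $n/5\le k\le17\alpha/25$ and $i_k^2\le i_{k-1}i_{k+1}$. Consider the upper boundary of the convex hull of the points $(j,\log i_j)$, $0\le j\le\alpha$. The point with $j=k$ lies on or below the segment joining its two neighbors, so it is not a vertex of this boundary. Some edge of the boundary therefore joins the points with indices $a$ and $b$, where $a<k<b$.

Write the slope of this edge as $-\log\lambda$. Then $a$ and $b$ both maximize $\log i_j+j\log\lambda$, so they are modes at $\lambda$. By Proposition~\ref{prop:range}, $b>n/5$ forces $\lambda>1/5$, and $a<17\alpha/25$ forces $\lambda<12$. Thus $\lambda\in K$, and $b-a\ge2$ contradicts Proposition~\ref{prop:modes}.
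\end{proof}

\section{Monotonicity of the two ends}\label{sec:ends}

Lemma~\ref{lem:extension} also gives the two monotone ranges, which were first obtained in~\cite[Proposition~8.2]{FLNYZ} and~\cite{LM}, respectively.

\begin{proposition}\label{prop:ends}
Let $0\le k<\alpha$. If $k\le(n-1)/4$, then $i_{k+1}\ge i_k$. If $k\ge(2\alpha-1)/3$, then $i_{k+1}\le i_k$.
\end{proposition}

\begin{proof}
In the first case $f_k\ge n-3k\ge k+1$. In the second, $f_k\le2(\alpha-k)\le k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large enough for Theorem~\ref{thm:central}. Suppose that $i_{j+1}<i_j$ and $i_{k+1}>i_k$ for some $j<k$. By Proposition~\ref{prop:ends}, $j>(n-1)/4$ and $k<(2\alpha-1)/3$. So all of $j+1,\dots,k$ lie in $[n/5,\,17\alpha/25]$. Applying Theorem~\ref{thm:central} at these indices gives
\[
 1<\frac{i_{k+1}}{i_k}<\dots<\frac{i_{j+1}}{i_j}<1,
\]
which is impossible.
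\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Like the proof in~\cite{FLNYZ}, this argument gives no practical value of $N_0$. It does not replace the treatments of all orders in~\cite{ZL,LVZ}.

\paragraph{The log-concave range.}
The lower endpoint of $K$ affects the estimates only through the factor $12^{-6}$ in the proof of Proposition~\ref{prop:single}. So $n/5$ in Theorem~\ref{thm:central} may be replaced by $\varepsilon n$ for any fixed $\varepsilon>0$, as was also observed in~\cite{FLNYZ}. At the other end, the proof of Proposition~\ref{prop:range} allows any constant below $36\log13/(37\log37)=0.691\ldots$ in place of $17/25$.

\paragraph{Other graphs.}
Identity~\eqref{eq:swap} holds in every graph, since clusters are always bipartite. Proposition~\ref{prop:single} needs only bounded average degree, with $c$ depending on the bound. In proving Proposition~\ref{prop:midpoint}, we thus used the absence of cycles in an essential way only to bound the size of clusters. It would be interesting to know which other classes of sparse graphs satisfy an analogue of Proposition~\ref{prop:size}.

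\begin{thebibliography}{99}

\bibitem{AMSE}
Y.~Alavi, P.~J. Malde, A.~J. Schwenk, and P.~Erd\H{o}s.
The vertex independence sequence of a graph is not constrained.
\emph{Congr. Numer.} 58 (1987), 15--23.

\bibitem{BG}
A.~Basit and D.~Galvin.
On the independent set sequence of a tree.
\emph{Electron. J. Combin.} 28(3) (2021), P3.23.

\bibitem{BS}
J.~van den Berg and J.~E. Steif.
Percolation and the hard-core lattice gas model.
\emph{Stochastic Process. Appl.} 49 (1994), 179--197.

\bibitem{CYYZ}
X.~Chen, X.~Yang, Y.~Yin, and X.~Zhang.
Spectral independence beyond total influence on trees and related graphs.
arXiv:2404.04668, 2024.

\bibitem{FLNYZ}
E.~X. Fang, J.~Lu, E.~Nevo, Y.~Yao, and H.~Zheng.
Unimodality of independence polynomials for sufficiently large forests.
arXiv:2609.20961, 2026.

\bibitem{Hamidoune}
Y.~O. Hamidoune.
On the numbers of independent $k$-sets in a claw free graph.
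\emph{J. Combin. Theory Ser. B} 50 (1990), 241--244.

\bibitem{KL}
O.~Kadrawi and V.~E. Levit.
The independence polynomial of trees is not always log-concave starting from order 26.
\emph{Ars Math. Contemp.} 25(4) (2025), P4.03.

\bibitem{Krattenthaler}
C.~Krattenthaler.
Combinatorial proof of the log-concavity of the sequence of matching numbers.
\emph{J. Combin. Theory Ser. A} 74 (1996), 351--354.

\bibitem{Levit}
V.~E. Levit.
Barrier log-concavity of large forests.
arXiv:2610.22098, 2026.

\bibitem{LM}
V.~E. Levit and E.~Mandrescu.
Partial unimodality for independence polynomials of K\"onig--Egerv\'ary graphs.
\emph{Congr. Numer.} 179 (2006), 109--119.

\bibitem{LLYZ}
E.~Y.~H. Li, G.~M.~X. Li, A.~L.~B. Yang, and Z.-X. Zhang.
A symmetric function approach to log-concavity of independence polynomials.
arXiv:2501.04245, 2025.

\bibitem{LVZ}
W.~Li, K.~Vallier, and T.~Zhang.
Unimodality of forest independence polynomials.
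arXiv:2610.07943, 2026.

\bibitem{Stanley}
R.~P. Stanley.
Graph colorings and related symmetric functions: ideas and applications.
\emph{Discrete Math.} 193 (1998), 267--286.

\bibitem{ZL}
T.~Zhang and W.~Li.
Manuscript on the unimodality of forest independence polynomials, 2026, as described in~\cite{LVZ} and~\cite{Levit}.

\end{thebibliography}

\end{document}
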